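# Greedy Group-Harmonic Maximization – A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group-harmonic maximization asks for $k$ nodes of a network that maximize the sum of the reciprocal distances to all other nodes. Angriman et al. proved that the greedy algorithm has approximation factor $\lambda(1-2/e)>0.264\lambda$ on directed graphs and $\frac{\lambda}{2}(1-1/e)>0.316\lambda$ on undirected graphs, where $\lambda$ is the smallest edge weight divided by the largest. We give one short argument that yields $0.317\lambda$ in both cases. It consists of two lemmas and a summation, and it relies on no outside result. A few more lines improve the factor to $\lambda/e$, and an example shows that the linear dependence on $\lambda$ is necessary.

## 1 Introduction

Harmonic centrality rates a node by the sum of its reciprocal distances to the other nodes. Its group version rates a set of nodes in the same way, with each distance measured from the nearest member. A natural way to find a central group is to add, $k$ times, the node that increases the objective the most. Since the members of the group contribute nothing themselves, adding a node can also decrease the objective. The classical guarantee for greedy algorithms, due to Nemhauser, Wolsey, and Fisher [6], therefore does not apply directly.

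### 1.1 Related Work.

Angriman, Becker, D'Angelo, Gilbert, van der Grinten, and Meyerhenke [1] introduced the problem. Their main algorithmic theorem [1, Section 3.2] gives the greedy algorithm the two factors quoted in the abstract. They also show that beating $1-1/e$ on directed graphs is NP-hard.

Their proof first reduces to unit weights and disposes of runs with a negative increment. It then splits in two. For directed graphs, it shows that the objective is submodular and applies [6] to a shifted objective and a smallest optimal solution. For undirected graphs, it derives a bound on the increments and solves the resulting recurrence. A second induction, with an exchange argument, then counts the neighbors of the greedy set. We know of no later proof of this theorem.

For general non-negative submodular functions, Buchbinder et al. [2] give a randomized $0.356$-approximation when exactly $k$ elements must be chosen. Chen and Kuhnle [3] give curvature-dependent bounds for a greedy algorithm that may also delete elements. These algorithms differ from the one studied here. For the related group-closeness objective, Schulz, Ternes, and Woydt [7] show that the greedy algorithm has no constant factor.

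### 1.2 Outline and Contribution.

Section 3 proves both bounds of [1] at once, working directly with the weighted graph (see Table 1). The idea is to compare the current greedy set $S_i$ with $O\cup S_i$, where $O$ is optimal. In a shortest-path forest grown from $O\cup S_i$, the only nodes of $O$ that matter are those with a child. There are at most $k$ of them. Their number is also at most $1/\lambda$ times the value of $O\cup S_i$, since each child contributes to that value. The first count handles small $k$ and the second handles large $k$. This replaces the separate directed and undirected analyses, both inductions, the exchange argument, and the appeal to [6].

Several ingredients have earlier sources. Lemma 3.1 is a weighted form of the negative-increment lemma of [1]. Lemma 3.2(a) is the averaging argument of [6] and slightly sharpens the increment lemma of [1]. Comparing with $O\cup S_i$ is standard for non-monotone objectives [2, 3]. The second count adapts the observation in [1] that a smallest optimal solution has value at least its size. The new step is to apply this count to $O\cup S_i$ in every iteration, which gives Lemma 3.2(b).

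| | Directed graphs | Undirected graphs |
|---|---|---|
| Angriman et al. [1] | $\lambda(1-2/e)>0.264\lambda$ | $\frac\lambda2(1-1/e)>0.316\lambda$ |
| Theorem 3.1 | $0.317\lambda$ | $0.317\lambda$ |
| Appendix A | $\lambda/e>0.367\lambda$ | $\lambda/e>0.367\lambda$ |

*Table 1: Guarantees for the greedy algorithm. The directed entry for [1] is that of its theorem and abstract; its summary table misprints it as $\lambda(1-\frac1{2e})$.*

## 2 Preliminaries

Let $G=(V,E,\ell)$ be a directed graph with $n$ nodes, at least one edge, and positive edge weights $\ell$. An undirected edge is treated as two opposite arcs. Let $\ell_{\min}$ and $\ell_{\max}$ be the smallest and largest weights, and let $\lambda:=\ell_{\min}/\ell_{\max}$. We write $d(u,v)$ for the distance from $u$ to $v$, and $d(A,v):=\min_{u\in A}d(u,v)$.

**Group Centrality.** For $A\subseteq V$ and $v\notin A$, the *contribution* of $v$ is $h(A,v):=1/d(A,v)$. It is $0$ if $v$ cannot be reached from $A$, in particular if $A=\emptyset$. We abbreviate $h(\{u\},v)$ to $h(u,v)$. The *group-harmonic centrality* of $A$ is
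$$\mathrm{GH}(A):=\sum_{v\notin A}h(A,v).$$

**Computational Problem.**

> GROUP-HARMONIC MAXIMIZATION
>
> Input: A graph $G$ and an integer $1\le k\le n$.
>
> Find: A set of exactly $k$ nodes that maximizes $\mathrm{GH}$.

We fix an optimal solution $O$ and put $\mathrm{OPT}:=\mathrm{GH}(O)$. We may assume $\mathrm{OPT}>0$.

Scaling all weights changes neither the greedy choices nor the approximation factor, so we also assume $\ell_{\min}=1$. Then **every contribution is at most $1$, and every arc has length at most $1/\lambda$.**

## 3 Group-Harmonic Maximization

### 3.1 Mathematical Properties.

We need one property of the objective. Let $u\notin A$ and $T\subseteq V\setminus(A\cup\{u\})$. Adding $u$ to $A$ removes the contribution of $u$, makes the contribution of each $v\in T$ at least $h(u,v)$, and lowers no other contribution. Hence
$$\mathrm{GH}(A\cup\{u\})-\mathrm{GH}(A)\ \ge\ \sum_{v\in T}\bigl(h(u,v)-h(A,v)\bigr)-h(A,u).\tag{1}$$

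### 3.2 Approximation Algorithm.

> **Algorithm 1** (Greedy). Start with $S_0=\emptyset$. For $i=0,\dots,k-1$, choose $u\notin S_i$ that maximizes $\mathrm{GH}(S_i\cup\{u\})$, breaking ties arbitrarily, and set $S_{i+1}=S_i\cup\{u\}$. Return $S_k$.

**Theorem 3.1.** *On every weighted graph, directed or undirected, Algorithm 1 satisfies*
$$\mathrm{GH}(S_k)\ \ge\ c\,\lambda\,\mathrm{OPT},\qquad\text{where } c:=\frac{2}{3(1+\ln 3)}=0.3176\ldots$$

Since $c$ exceeds both $\frac12(1-\frac1e)=0.3160\ldots$ and $1-\frac2e=0.2642\ldots$, this contains both bounds of [1].

Let $\Delta_i:=\mathrm{GH}(S_{i+1})-\mathrm{GH}(S_i)$ for $0\le i<k$. By the greedy choice, when $A=S_i$ the right-hand side of (1) is at most $\Delta_i$ for all $u$ and $T$. The two lemmas below treat the two possible signs of $\Delta_i$.

**Lemma 3.1.** *If $\Delta_i<0$ for some $i$, then $\mathrm{GH}(S_k)\ge\frac\lambda e\,\mathrm{OPT}$.*

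*Proof.* Let $A=S_i$ and $v\notin A$. Applying (1) to the node $v$ with $T=\emptyset$ gives $0>\Delta_i\ge-h(A,v)$, so $v$ is reachable from $A$.

Suppose that $d(A,v)>e/\lambda$, and let $u$ precede $v$ on a shortest path from $A$. Then $d(A,u)>(e-1)/\lambda$, so $u\notin A$. Now (1) with $T=\{v\}$ gives
$$\Delta_i\ \ge\ h(u,v)-h(A,v)-h(A,u)\ >\ \lambda-\frac{\lambda}{e}-\frac{\lambda}{e-1}\ >\ 0,$$
a contradiction.

Thus every node is within distance $e/\lambda$ of $A\subseteq S_k$, and $\mathrm{GH}(S_k)\ge(n-k)\lambda/e$. On the other hand, $\mathrm{OPT}\le n-k$. ∎

**Lemma 3.2.** *If $\Delta_i\ge0$, then*
$$\text{(a)}\quad \Delta_i\ge\frac{\mathrm{OPT}-i-\mathrm{GH}(S_i)}{k},\qquad\qquad \text{(b)}\quad \Delta_i\ge\lambda\Bigl(1-\frac{\mathrm{GH}(S_i)}{\mathrm{OPT}-i}\Bigr)\ \text{ if } i<\mathrm{OPT}.$$

*Proof.* Let $A=S_i$ and $B=O\cup A$. Passing from $O$ to $B$ removes at most $i$ contributions and lowers none of the others, so
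$$\mathrm{GH}(B)\ge \mathrm{OPT}-i.\tag{2}$$

Take a shortest-path forest whose roots are the nodes of $B$ and which spans all nodes reachable from $B$. Let $U$ be the set of roots in $O\setminus A$ that have a child. Each child of a root contributes at least $\lambda$ to $\mathrm{GH}(B)$, and different roots have different children. Therefore
$$|U|\le k\qquad\text{and}\qquad |U|\le \mathrm{GH}(B)/\lambda.\tag{3}$$

For $u\in U$, let $T_u$ be the set of proper descendants of $u$. If $v\in T_u$, then $h(B,v)=h(u,v)$. Any other node $v\notin B$ either has its root in $A$ or is unreachable from $B$, so $h(B,v)=h(A,v)$. Applying (1) to each pair $(u,T_u)$ gives
$$
\begin{aligned}
\mathrm{GH}(B)&=\sum_{v\notin B}h(A,v)+\sum_{u\in U}\sum_{v\in T_u}\bigl(h(u,v)-h(A,v)\bigr)\\
&\le\sum_{v\notin B}h(A,v)+\sum_{u\in U}\bigl(h(A,u)+\Delta_i\bigr)\ \le\ \mathrm{GH}(A)+|U|\,\Delta_i .
\end{aligned}
$$
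The last step holds because $V\setminus B$ and $U$ are disjoint subsets of $V\setminus A$.

Since $\Delta_i\ge0$, we may replace $|U|$ by either bound in (3). The first gives $\Delta_i\ge(\mathrm{GH}(B)-\mathrm{GH}(A))/k$. The second gives $\Delta_i\ge\lambda(1-\mathrm{GH}(A)/\mathrm{GH}(B))$ when $\mathrm{GH}(B)>0$. Both claims now follow from (2). ∎

*Proof of Theorem 3.1.* As $c<1/e$, Lemma 3.1 lets us assume that all $\Delta_i$ are non-negative. Put $F:=\mathrm{GH}(S_k)=\sum_{i<k}\Delta_i$. Then $\mathrm{GH}(S_i)\le F$ for all $i$.

**Analysis for $k\le\frac23\mathrm{OPT}$.** Summing (a) over $i=0,\dots,k-1$ gives
$$F\ \ge\ \mathrm{OPT}-\frac k2-F\ \ge\ \frac23\,\mathrm{OPT}-F.$$
Hence $F\ge\mathrm{OPT}/3\ge c\lambda\,\mathrm{OPT}$.

**Analysis for $k>\frac23\mathrm{OPT}$.** For real $t$ with $0\le t\le\frac23\mathrm{OPT}$, we may apply (b) to $i=\lfloor t\rfloor$. Since $\mathrm{OPT}-i\ge\mathrm{OPT}-t$, we obtain
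$$F=\int_0^k\Delta_{\lfloor t\rfloor}\,dt\ \ge\ \lambda\int_0^{\frac23\mathrm{OPT}}\Bigl(1-\frac{F}{\mathrm{OPT}-t}\Bigr)dt\ =\ \frac23\lambda\,\mathrm{OPT}-\lambda F\ln3 .$$
As $\lambda\le1$, this yields $(1+\ln 3)F\ge\frac23\lambda\,\mathrm{OPT}$. ∎

**Remark.** The proof in [1] handles weights by running Algorithm 1 with all weights set to $1$. Theorem 3.1 covers that variant too. Let $\mathrm{GH}_1$ be the unit-weight objective and $S$ the set returned for it. The theorem with $\lambda=1$ gives
$$\mathrm{GH}(S)\ \ge\ \frac{\mathrm{GH}_1(S)}{\ell_{\max}}\ \ge\ \frac{c\,\mathrm{GH}_1(O)}{\ell_{\max}}\ \ge\ c\lambda\,\mathrm{GH}(O).$$

### 3.3 Further Bounds.

The next two results are not needed for Theorem 3.1. The proof above replaced $\mathrm{GH}(S_i)$ by its final value. Keeping it as it is gives a better constant, as shown in Appendix A.

**Theorem 3.2.** *On every weighted graph, directed or undirected, Algorithm 1 satisfies $\mathrm{GH}(S_k)\ge\frac\lambda e\,\mathrm{OPT}$.*

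The factor $\lambda$ cannot be removed.

**Theorem 3.3.** *For every integer $L\ge2$ there is an undirected instance with $\lambda=1/L$ on which Algorithm 1 returns a set of value $\lambda\,\mathrm{OPT}$.*

*Proof.* Join two nodes $a,b$ by an edge of weight $1$. Attach $N=L(L+1)$ leaves to each of them by edges of weight $L$, and let $k=n-1$. Leaving out $a$ shows that $\mathrm{OPT}=1$.

Each of $a,b$ alone has value $1+\frac NL+\frac N{L+1}$. A leaf has the smaller value $\frac1L+\frac1{L+1}+\frac{N-1}{2L}+\frac N{2L+1}$. So the algorithm first picks $a$, say.

Adding $b$ now changes the value by $N(\frac1L-\frac1{L+1})-1=0$. Adding a leaf brings no other node closer and so decreases the value. Hence $b$ is picked second. The node left out at the end is therefore a leaf, and the returned value is $1/L$. ∎

## 4 Conclusions

Counting the roots with a child in one shortest-path forest is enough to recover both greedy guarantees of [1]. For every integer $1/\lambda$, the worst-case factor of Algorithm 1 lies between $\lambda/e$ and $\lambda$. We leave its exact value open. On unweighted directed graphs, a gap remains between the guarantee $1/e$ and the hardness bound $1-1/e$ of [1].

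## A Proof of Theorem 3.2

We use differential inequalities, in the manner of [4]. The second of them leads to the function $x\ln(1/x)$ familiar from the secretary problem [5].

By Lemma 3.1, we may assume that all $\Delta_i$ are non-negative. Let $\varphi:[0,k]\to\mathbb R$ interpolate the values $\varphi(i)=\mathrm{GH}(S_i)$ linearly. Then $\varphi$ is continuous and non-decreasing, and $\varphi(0)=0$. For non-integral $t$, Lemma 3.2 with $i=\lfloor t\rfloor$, together with $\lambda\le1$, gives
$$\varphi'(t)\ge\frac{\mathrm{OPT}-t-\varphi(t)}{k},\qquad\qquad \varphi'(t)\ge\lambda-\frac{\varphi(t)}{\mathrm{OPT}-t}\quad\text{if } t<\mathrm{OPT}.$$
Put $\tau:=(1-1/e)\,\mathrm{OPT}$.

Suppose that $k\le\tau$. By the first inequality, the function $e^{t/k}\bigl(\varphi(t)+t-\mathrm{OPT}-k\bigr)$ is non-decreasing. Comparing its values at $0$ and $k$ gives
$$\varphi(k)\ \ge\ \mathrm{OPT}-\frac{\mathrm{OPT}+k}{e}\ \ge\ \Bigl(1-\frac1e\Bigr)^2\mathrm{OPT}\ >\ \frac{\mathrm{OPT}}e .$$

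Suppose that $k>\tau$. By the second inequality, the derivative of $\varphi(t)/(\mathrm{OPT}-t)$ is at least $\lambda/(\mathrm{OPT}-t)$. Integrating over $[0,\tau]$ gives $\varphi(\tau)/(\mathrm{OPT}/e)\ge\lambda$. Hence $\varphi(k)\ge\varphi(\tau)\ge\lambda\,\mathrm{OPT}/e$. ∎
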